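# Finitely many excluded minors for regular, ternary, Hermitian quaternary and vf-safe delta-matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that four classes of delta-matroids have finitely many excluded minors: the regular ones, those represented by skew-symmetric matrices over GF(3), those represented by Hermitian matrices over GF(4), and the vf-safe ones. In particular, graphs with a principally unimodular orientation are characterized by finitely many forbidden pivot-minors. The first three results come from one local-to-global theorem for principal minors of Hermitian matrices over an arbitrary finite field. The proof uses no connectivity theory, structure theory or computation.

## 1. Introduction

A *delta-matroid* $D$ on a finite set $E$ is a nonempty family of *feasible* subsets satisfying the exchange axiom: if $S,S'$ are feasible and $e\in S\triangle S'$, then $S\triangle\{e,e'\}$ is feasible for some $e'\in S\triangle S'$ (possibly $e'=e$). A *twist* replaces every feasible set $S$ by $S\triangle W$, for a fixed $W$. *Minors* are obtained by ordinary deletion and contraction. $D$ is *even* if all its feasible sets have sizes of the same parity.

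For an $E\times E$ matrix $A$, let $D(A)$ consist of the sets $S$ with $\det A[S]\ne0$. We call $D$

* *regular* if it is a twist of $D(A)$ for a skew-symmetric integer matrix $A$ that is principally unimodular (all principal minors are $0$ or $1$);
* *ternary* if it is a twist of $D(A)$ for a skew-symmetric $A$ over GF(3);
* *Hermitian quaternary* if it is a twist of $D(A)$ for a Hermitian $A$ over GF(4);
* *vf-safe* if every sequence of twists and loop complementations applied to $D$ gives a delta-matroid.

### Previous results

The excluded minors for regular, ternary and quaternary *matroids* were found by Tutte [16], by Bixby [2] and Seymour [15], and by Geelen, Gerards and Kapoor [9], respectively. Geelen, Gerards and Whittle [10] announced finiteness for matroids over every finite field (Rota's conjecture).

Much less is known for delta-matroids. Bouchet and Duchamp [5] settled the binary case. Regular delta-matroids were studied in Geelen's thesis [8]. They generalize both regular matroids and circle graphs, whose forbidden pivot-minors were found by Geelen and Oum [11]. Finiteness for the regular class would follow if graphs were well-quasi-ordered by pivot-minors. Such well-quasi-ordering theorems are known for bounded rank-width, by work of Oum and Kanté [13, 14].

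Brijder and Hoogeboom introduced the Hermitian quaternary class, proposed it as the natural extension of GF(4)-representability, and proved that its members are vf-safe [7]. They also asked for the excluded minors of vf-safe matroids [6]. Bonin, Chun and Noble [3] characterized vf-safe delta-matroids using a third minor operation. For ordinary minors, they reported that computer search gives many examples with little apparent structure.

To my knowledge, finiteness was open for all four classes.

### New results

**Theorem A.** *Each of the following classes of delta-matroids has only finitely many excluded minors:*

1. *regular delta-matroids;*
2. *ternary delta-matroids;*
3. *Hermitian quaternary delta-matroids;*
4. *vf-safe delta-matroids.*

A graph is *PU-orientable* if its adjacency matrix can be signed to become skew-symmetric and principally unimodular.

**Corollary B.** *PU-orientable graphs are characterized by finitely many forbidden pivot-minors.*

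A matroid is Hermitian quaternary exactly when it is GF(4)-representable [7]. So part 3 also gives a short new proof of the finiteness assertion of the Geelen–Gerards–Kapoor theorem.

Parts 1–3 follow from the next theorem, whose terms are defined in Section 2. A *form* is a generating polynomial for a list of numbers indexed by subsets of $E$. It is *Hermitian* if, up to scaling and coordinate changes, this is the list of principal minors of a Hermitian matrix.

**Theorem C.** *For every prime power $q$ there is an $N(q)$ with the following property. Let $f$ be a form over $\mathrm{GF}(q)$ whose support is a delta-matroid. If every form on at most $N(q)$ elements obtained from $f$ by deletions and contractions is Hermitian, then $f$ is Hermitian.*

All bounds are computable but very large. We do not determine the lists of excluded minors.

### Method

A form over GF($q$) has $q+1\ge3$ ways to remove an element, of which deletion and contraction are two. For almost every element, at most one of these ways destroys a given small configuration. Hence two small configurations can be preserved simultaneously, and then so can any bounded number (Section 3). This lets us glue local representations (Section 4). A Ramsey argument brings us back to deletion and contraction (Section 5).

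Working with three operations follows Bouchet's isotropic systems and [3, 7]. Passing from obstructions for three operations to obstructions for two is an idea of Geelen and Oum [11], who did this for graphs. Lemma 3.3 is a version of their argument.

Besides Ramsey's theorem and standard facts, we use four published results. They are stated where needed as (AV), (BCN), (BD) and (G).

## 2. Forms

Let $F=\mathrm{GF}(q)$ and $K=\mathrm{GF}(q^2)$, with conjugation $s\mapsto\bar s$. Every element of $F$ is a norm $s\bar s$. Conjugation acts on polynomials through their coefficients. All bounds may depend on $q$.

A *form* on $E$ is a polynomial
$$f=\sum_{S\subseteq E}f_S\prod_{e\in S}y_e\prod_{e\notin S}x_e .$$
Its coefficients lie in $F$ unless stated otherwise. It is a multilinear function of the vectors $(x_e,y_e)$. Its *support* is $\{S:f_S\neq0\}$. A *coordinate change* applies an element of $\mathrm{GL}_2(F)$ to each pair $(x_e,y_e)$.

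Fix a set $P$ of representatives of the $q+1$ one-dimensional subspaces of $F^2$, including $\varepsilon_0=(1,0)$ and $\varepsilon_1=(0,1)$. Since $|P|\geq3$, we have:

**(Z)** A polynomial over $K$ that is homogeneous of degree at most two in each pair $(x_e,y_e)$, and vanishes on $P^E$, is zero.

A *face* $\sigma\subseteq P^E$ is obtained by fixing the values of some elements. The other elements are *free*. A face is *proper* if it fixes some element. A *facet* $[e=v]$ fixes exactly one.

The *restriction* $f|\sigma$ is a form on the free elements. The restrictions to $[e=\varepsilon_0]$ and $[e=\varepsilon_1]$ are the *deletion* and *contraction* of $e$.

A *slice* is a nonzero restriction, considered up to a nonzero scalar. Elements keep their names in a slice. A facet $G$ *keeps* a slice $h$ of $f$ if $h$ is a slice of $f|G$.

For a Hermitian matrix $A$ over $K$, put
$$f_A=\det(X+YA),\qquad X=\operatorname{diag}(x_e),\quad Y=\operatorname{diag}(y_e).$$
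Then $(f_A)_S=\det A[S]\in F$. A form is *Hermitian* if, after a coordinate change, it equals $cf_A$ for such an $A$ and some $c\in F$. We allow $c=0$. The next lemma is standard (compare [1, 4, 7]).

**Lemma 2.1.** *Let $f$ be a Hermitian form.*

*(a) If $f_\emptyset\ne0$, then $f=f_\emptyset f_A$ for a Hermitian matrix $A$.*

*(b) Every restriction of $f$ is Hermitian.*

*(c) If $f\ne0$, its support is a delta-matroid.*

*Proof.* (a) Replacing $y_e$ by $s\bar s y_e$ amounts to scaling row $e$ of the matrix by $s$ and column $e$ by $\bar s$. So we may assume that $f$ comes from $cf_B$ by a coordinate change in $\mathrm{SL}_2(F)^E$. Then
$$f=c\det(XM+YN),\qquad M=\alpha+\beta B,\quad N=\gamma+\delta B,$$
where $\alpha,\beta,\gamma,\delta$ are diagonal over $F$ and $\alpha\delta-\beta\gamma=I$. Expanding gives $M^*N=N^*M$. Since $f_\emptyset=c\det M\neq0$, we can take $A=NM^{-1}$.

(b) If $f|\sigma\neq0$, change coordinates so that a point of $\sigma$ where $f\ne0$ becomes $(\varepsilon_0,\dots,\varepsilon_0)$. Apply (a) and take a principal submatrix.

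(c) Twists are coordinate changes, so it suffices to check the exchange axiom for $f_A$ with $S=\emptyset$. Suppose $A[S']$ is nonsingular and $e\in S'$. Either $A_{ee}\ne0$, or $A_{ee}=0\neq A_{ee'}$ for some $e'\in S'$. Accordingly $\{e\}$ or $\{e,e'\}$ is feasible. ∎

For $|E|\geq 3$, the form $\prod x_e+\prod y_e$ is not Hermitian, by (c), although all its deletions and contractions are. So Theorem C needs its hypothesis on the support.

For distinct $a,b\in E$, write
$$f=f_{00}x_ax_b+f_{10}y_ax_b+f_{01}x_ay_b+f_{11}y_ay_b .$$
The *Rayleigh difference* is $\Delta_{ab}(f)=f_{10}f_{01}-f_{00}f_{11}$. We use the following theorem of Al Ahmadieh and Vinzant.

**(AV)** [1, Theorem 5.1]. *A form $f$ is Hermitian if and only if, for all $a\ne b$, we have $\Delta_{ab}(f)=g\bar g$ for some form $g$ over $K$ on $E-\{a,b\}$.*

Their theorem holds over every field with an automorphism of order two, including finite fields. It is stated with $f_\emptyset=1$ and all $y_e=1$. Our version follows by homogenizing, since both conditions are invariant under scaling and coordinate changes.

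When $q=2$, forms correspond bijectively to families of subsets. Twisting at $e$ interchanges $x_e$ and $y_e$. Loop complementation at $e$ substitutes $x_e+y_e$ for $x_e$. These two operations generate $\mathrm{GL}_2(F)$.

Call a form over GF(2) *safe* if it is zero or its support is vf-safe. Safe forms are closed under coordinate changes. They are also closed under restrictions, since a restriction to a facet is a deletion after a coordinate change.

## 3. Keeping several slices at once

A *norm quadratic* is a polynomial $\chi(z)=(z+\beta)(z+\bar\beta)\in F[z]$ with $\beta\in K$. It has at most one root in $F$. Distinct norm quadratics are coprime.

Elements $u,w$ are *$\chi$-twins* in a form if that form equals
$$x_ux_wh_0+(y_ux_w+x_uy_w)h_1+y_uy_wh_2,\qquad\text{where}\quad h_2+(\beta+\bar\beta)h_1+\beta\bar\beta h_0=0 .$$

**Lemma 3.1.** *Let $A$ be Hermitian on $T\cup\{u,w\}$, with $A_{uu}=A_{ww}$ and $A_{tu}=A_{tw}$ for all $t\in T$. Then $u,w$ are $\chi$-twins in $f_A$ for some norm quadratic $\chi$.*

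*Proof.* Set $y_t=1$ for $t\in T$, and work over $K(x_t:t\in T)$. Add $x_t$ to $A_{tt}$ for each $t\in T$, and take the Schur complement of the block on $T$. It has the shape
$$\begin{pmatrix}s&s+\beta\\ s+\bar\beta&s\end{pmatrix},\qquad \beta=A_{uw}-A_{uu}.$$
So both mixed coefficients equal $h_1=sh_0$, and $h_2=\big(s^2-(s+\beta)(s+\bar\beta)\big)h_0$. ∎

**Lemma 3.2.** *If $u,w$ are $\chi$-twins and $h_0\ne0$, then at least $q$ of the facets $[u=v]$ keep $h_0$.*

*Proof.* Let $\theta$ be the linear map $z^i\mapsto h_i$, so that $\theta(\chi)=0$. Giving $u$ the value $(r,s)$ and $w$ the value $(r',s')$ produces $\theta\big((r+sz)(r'+s'z)\big)$. For all but at most one $(r,s)\in P$, the polynomial $r+sz$ is invertible modulo $\chi$. Taking $r'+s'z$ to be its inverse produces $\theta(1)=h_0$. ∎

**Lemma 3.3.** *Suppose all proper restrictions of $f$ are Hermitian, and let $h$ be a slice of $f$ on $T$. For all but at most $q^{2|T|}+1$ elements $e\notin T$, at least $q$ of the facets $[e=v]$ keep $h$.*

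*Proof.* Suppose not. Then there is a set $U$ of $q^{2|T|}+1$ exceptional elements with $T\cup U\ne E$. Change coordinates and scale so that $h_\emptyset=1$ and $h$ is obtained by fixing every element outside $T$ at $\varepsilon_0$.

Fixing only the elements outside $T\cup U$ gives a form $f_A$, by Lemma 2.1(a). By pigeonhole, two elements $u,w\in U$ satisfy $A_{tu}=A_{tw}$ for all $t\in T$. The substitution $x_u\mapsto x_u-A_{uu}y_u$ fixes $\varepsilon_0$ and makes $A_{uu}=0$. Do the same for $w$. Lemmas 3.1 and 3.2, applied to $A[T\cup\{u,w\}]$, show that $u$ is not exceptional, a contradiction. ∎

**Lemma 3.4 (intertwining).** *For all $k,t$ there is a number $B(k,t)$ with the following property. Suppose all proper restrictions of $f$ are Hermitian. Let $h_1,\dots,h_k$ be slices of $f$, each on at most $t$ elements. Then some slice of $f$ on at most $B(k,t)$ elements has every $h_i$ as a slice.*

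*In particular, if $|E|>B(k,t)$, a single facet keeps all the $h_i$.*

*Proof.* By merging slices one at a time, it suffices to treat $k=2$. Choose a slice $h$, on as few elements as possible, that has both $h_1$ and $h_2$ as slices.

Suppose $h$ has more than $2(t+q^{2t}+1)$ elements. By Lemma 3.3 applied to $h$, some element has at least $q$ values keeping $h_1$ and at least $q$ values keeping $h_2$. Since $2q>q+1$, one value keeps both. This contradicts minimality. ∎

## 4. Minimal non-Hermitian forms are small

**Proposition 4.1.** *If $f$ is not Hermitian but all its proper restrictions are, then $|E|\le N_1:=\max\{5,B(9,5)\}$.*

The proof occupies this section. Suppose $|E|>N_1$. By (AV), there are $a,b$ such that $\Delta=\Delta_{ab}(f)$ is not of the shape $g\bar g$. We will construct such a $g$.

Put $R=E-\{a,b\}$. In this section, faces are faces of $P^R$.

### Roots on proper faces

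Let $\sigma$ be a proper face with $\Delta|\sigma\ne0$. Since $\Delta|\sigma=\Delta_{ab}(f|\sigma)$, (AV) gives a form $g$ over $K$ with $g\bar g=\Delta|\sigma$. Call such a $g$ a *root* on $\sigma$. Roots restrict to roots.

The irreducible factors of $g$ involve disjoint sets of elements. These sets partition the free elements of $\sigma$, and we call them the *blocks* of $\sigma$. By unique factorization, all roots arise from $g$ by conjugating some factors and multiplying by a scalar of norm one. In particular, the blocks do not depend on $g$.

**(R1)** *Distinct elements $c,d$ lie in one block of $\sigma$ if and only if $\sigma$ contains a face with free set $\{c,d\}$ on which $\Delta$ is not a product of a polynomial in $(x_c,y_c)$ and a polynomial in $(x_d,y_d)$.*

If the blocks differ, $\Delta$ is a product on every such face. Suppose they agree. Consider the $2\times2$ coefficient matrix of $g$ with respect to $c,d$. Its determinant is a nonzero polynomial in the other variables, since otherwise Gauss's lemma would give a factorization of $g$ separating $c$ from $d$. By (Z), the determinant is nonzero at some choice of values in $P$. There $g$ becomes an irreducible bilinear form, so $\Delta$ is not a product. This proves (R1).

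Consequently, if $\sigma\subseteq\sigma'$ are proper faces, every block of $\sigma$ lies in a block of $\sigma'$.

A *line* is a face with one free element, its *direction*. A line is *imaginary* if $\Delta$ vanishes at none of its points. On an imaginary line, $\Delta$ is a binary quadratic with two conjugate zeros in $\mathbb P^1(K)\setminus\mathbb P^1(F)$. An *orientation* of the line is a choice of one of these zeros.

A root on $\sigma$ orients every imaginary line in $\sigma$, by selecting its own zero. Conjugating the factor of a block reverses exactly those orientations whose lines have direction in that block.

**(R2)** *Two roots on $\sigma$ that induce the same orientations differ by a scalar of norm one.*

Let $p$ be an irreducible factor of $g$ that is not proportional to $\bar p$, and let $c$ lie in its block. It suffices to find an imaginary line in $\sigma$ with direction $c$.

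Write $p=p_0x_c+p_1y_c$ and $g=g_0x_c+g_1y_c$. If $p_0\bar p_1=\bar p_0p_1$, then $p\bar p_i=p_i\bar p$ for $i=0,1$. This forces $p\mid\bar p$, which is false. Hence $g_0\bar g_1-\bar g_0g_1\neq0$. By (Z), this polynomial is nonzero at some choice of values in $P$, and that choice defines an imaginary line. This proves (R2).

Let $\ell,m$ be imaginary lines in $\sigma$ whose directions lie in one block. Define the *transport* $t_\sigma(\ell,m)$ to be the bijection from orientations of $\ell$ to orientations of $m$ that pairs those induced by the same root. Directly from the definition:

**(T1)** $t_\sigma(m,n)\,t_\sigma(\ell,m)=t_\sigma(\ell,n)$, and $t_\sigma(\ell,\ell)$ is the identity.

**(T2)** If $\sigma\subseteq\sigma'$ are proper and $t_\sigma(\ell,m)$ is defined, then $t_{\sigma'}(\ell,m)=t_\sigma(\ell,m)$.

### Moving faces into one facet

**(M)** *Suppose we are given at most nine faces $\tau_i$ with $\Delta|\tau_i\ne0$. In each, mark some fixed elements, so that it has at most three free or marked elements. Then one facet $H$ contains faces $\tau_i'$ such that, for each $i$:*

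* *$\tau_i'$ has the same free elements as $\tau_i$, and the same values at the marked elements;*
* *$\Delta|\tau_i'$ is a nonzero multiple of $\Delta|\tau_i$.*

To see this, free the marked elements of $\tau_i$, and leave $a,b$ free. This gives a slice of $f$ on at most five elements. By Lemma 3.4, one facet $H$ keeps all these slices. Fixing the marked elements again gives the faces $\tau_i'$.

### Step 1: orienting all imaginary lines

A *walk* of length $r$ is a sequence
$$\ell_0,G_1,\ell_1,\dots,G_r,\ell_r$$
of imaginary lines and facets for which every $t_{G_i}(\ell_{i-1},\ell_i)$ is defined. Its transport is the composite of these maps. We claim that every closed walk has trivial transport.

Take a walk with $1\le r\le4$, and let $c_i$ be the direction of $\ell_i$. Choose any facets $G_0\supseteq\ell_0$ and $G_{r+1}\supseteq\ell_r$. Apply (M) to the following faces, of which there are at most $2r+1\le9$:

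* each $\ell_i$, marking the elements fixed by $G_i$ and $G_{i+1}$;
* whenever $c_{i-1}\ne c_i$, a face of $G_i$ given by (R1) for this pair, marking the element fixed by $G_i$.

We obtain a facet $H$ and imaginary lines $m_i\subseteq H\cap G_i\cap G_{i+1}$ of direction $c_i$. Moreover, $c_{i-1}$ and $c_i$ lie in one block of $H\cap G_i$.

Put $\rho_i=t_{G_i\cap G_{i+1}}(\ell_i,m_i)$. By (T2) applied to $H\cap G_i$, we have $t_{G_i}(m_{i-1},m_i)=t_H(m_{i-1},m_i)$. So (T1) and (T2) give
$$t_{G_i}(\ell_{i-1},\ell_i)=\rho_i^{-1}\,t_H(m_{i-1},m_i)\,\rho_{i-1}.$$
The product telescopes. Thus our walk has the same transport as
$$\ell_0,\;G_0,\;m_0,\;H,\;m_r,\;G_{r+1},\;\ell_r.\tag{1}$$

In particular, a walk of length four can be shortened without changing its ends or its transport. It therefore suffices to consider closed walks of length at most three.

For such a walk, choose $G_{r+1}=G_0$. The lines $m_0,m_r$ have the same direction and lie in $H\cap G_0$. By (T2), we may replace $H$ by $G_0$ in (1). By (T1), the transport is trivial. This proves the claim.

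We can now orient all imaginary lines so that every transport respects the orientations. For each facet $G$ with $\Delta|G\ne0$, choose a root $g_G$ inducing these orientations. This is possible because the factor of each block can be conjugated independently.

### Step 2: matching the scalars

Call facets $G,G'$ *adjacent* if $\Delta$ is nonzero at some point of $G\cap G'$. By (R2), on this intersection
$$g_G=\lambda(G,G')\,g_{G'}$$
for a scalar $\lambda(G,G')$ of norm one. If $\Delta$ is nonzero somewhere on $G\cap G'\cap H$, then $\lambda(G,G')=\lambda(G,H)\lambda(H,G')$.

Let $G_0,G_1,G_2,G_3$ be a walk in the adjacency graph. For $i=1,2,3$, choose a point of $G_{i-1}\cap G_i$ where $\Delta\ne0$, and mark the elements fixed by these two facets. By (M), there is a facet $H$ such that $\Delta$ is nonzero somewhere on each $G_{i-1}\cap G_i\cap H$. Hence
$$\lambda(G_0,G_1)\lambda(G_1,G_2)\lambda(G_2,G_3)=\lambda(G_0,H)\lambda(H,G_3).$$

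So every closed walk can be shortened to length at most two without changing its product. That product is therefore $1$. It follows that we can rescale the $g_G$ by scalars of norm one so that all $\lambda(G,G')=1$. Put $g_G=0$ when $\Delta|G=0$.

The $g_G$ now agree on all intersections, so they define a function $g:P^R\to K$. Every line lies in a facet, so $g$ is linear along every line. It follows, one coordinate at a time, that $g$ agrees on $P^R$ with the form that interpolates it on $\{\varepsilon_0,\varepsilon_1\}^R$.

This form satisfies $g\bar g=\Delta$ on $P^R$, and hence identically by (Z). This contradicts the choice of $a,b$, and proves Proposition 4.1. ∎

## 5. Returning to deletion and contraction

In this section, $\mathcal C$ is either the class of Hermitian forms over $F$ or, for $q=2$, the class of safe forms. In both cases $\mathcal C$ is closed under scaling, coordinate changes and restrictions. Its nonzero members have delta-matroid supports.

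A form on a disjoint union $T\cup U$ is *symmetric in $U$* if it equals
$$\sum_{S\subseteq U}h_{|S|}\prod_{u\in S}y_u\prod_{u\in U-S}x_u$$
for forms $h_i$ on $T$. Assume $|U|\geq3$, and let $\theta$ be the linear map $z^i\mapsto h_i$. The form has *type* $\chi$ if $\chi$ is a norm quadratic and $\theta(\chi)=\theta(z\chi)=0$.

A type is inherited when elements of $T$ are fixed. If $h_0\ne0$, there is at most one type. Indeed, for coprime quadratics $\chi,\chi'$, the polynomials $\chi,z\chi,\chi',z\chi'$ span all polynomials of degree at most three, including $1$.

**Lemma 5.1.** *For every $t$ there is a $k\geq3$ such that every form in $\mathcal C$ on $T\cup U$ that is symmetric in $U$, with $|T|\le t$, $|U|=k$ and $h_0\ne0$, has a type.*

*Proof for Hermitian forms.* After scaling and changing coordinates in $T$, the form is $f_A$. Order $U$, and colour each pair $u<w$ by
$$\big((A_{tu})_{t\in T},\,A_{uu},\,A_{uw}\big).$$
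For large $k$, Ramsey's theorem gives a monochromatic triple $u<w<w'$. Apply Lemma 3.1 to $u,w$, with $T\cup\{w'\}$ in place of $T$. The coefficients of $x_{w'}$ and $y_{w'}$ in the twin relation give $\theta(\chi)=0$ and $\theta(z\chi)=0$.

*Proof for safe forms.* Take $k=7$. Fix a point $p\in P^T$ and put $a_i=h_i(p)$. The binary sequence $a_0,\dots,a_7$ describes a symmetric safe form on $U$.

Fixing one element of $U$ drops the last term, drops the first term, or replaces the sequence by its difference sequence $(a_i+a_{i+1})$. The sequence $1001$ describes $x_1x_2x_3+y_1y_2y_3$, which is not safe. The sequences $1110$ and $0111$ describe coordinate changes of that form. So none of these three words occurs as consecutive terms of our sequence or of any iterated difference.

The following therefore hold for the sequence and all its iterated differences.

(i) If $111$ occurs, the sequence is constant. Applying this to differences, if $0101$ or $1010$ occurs, the sequence alternates.

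(ii) The word $10^j1$ does not occur for $j\ge2$, since taking differences reduces it to $1001$.

(iii) If the length is at least seven, neither $00110$ nor $01100$ occurs. Otherwise the difference sequence alternates by (i). The sequence is then a segment of $\dots00110011\dots$, and contains $1001$.

Suppose $a_0,\dots,a_7$ is neither constant nor alternating. By (i) and (ii), its runs of ones have length at most two and are separated by single zeros.

If there are at least two runs, then by (i) every run not touching an end has length two. By (iii), the sequence neither starts nor ends with $00$. So it is a segment of $\dots110110\dots$.

Suppose there is just one run. If it is $11$, it touches an end by (iii). If it is a single $1$, the same reasoning for the difference sequence puts it in the first two or last two places. Thus $a_2=\dots=a_7=0$ or $a_0=\dots=a_5=0$.

In every case, $(a_0,\dots,a_5)$ satisfies a linear recurrence with characteristic polynomial $z^2$, $z^2+1$ or $z^2+z+1$. These are the three norm quadratics over GF(2). By the Chinese remainder theorem, their solution spaces $W_\chi$ form a direct sum decomposition of $F^6$.

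Write $(h_0,\dots,h_5)=\sum_\chi s_\chi$, where $s_\chi$ is multilinear with values in $W_\chi$. At each point of $P^T$, at most one $s_\chi$ is nonzero. By (Z), for $\chi\neq\chi'$, the product of any coordinate of $s_\chi$ with any coordinate of $s_{\chi'}$ is the zero polynomial. Hence only one $s_\chi$ is nonzero, and the form has type $\chi$. ∎

**Proposition 5.2.** *For every $t$ there is an $n(t)$ with the following property. Let $f$ be a form on more than $n(t)$ elements whose support is a delta-matroid. Suppose all single-element deletions and contractions of $f$ lie in $\mathcal C$. Then every slice of $f$ on at most $t$ elements lies in $\mathcal C$.*

*Proof.* Let $h=f|\sigma$ be such a slice, on the set $T$. We show that some deletion or contraction keeps $h$. We may free a bounded number of further elements of $\sigma$, since a facet that keeps the larger slice also keeps $h$. In particular, assume that $T$ contains a three-element set $T_0$.

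*A connected family of facets.* Let $\mathcal G$ consist of those facets $[e=\varepsilon_i]$, with $e\in T_0$ and $i\in\{0,1\}$, on which $f$ is not identically zero. Join two of them if $f$ is nonzero somewhere on their intersection.

This graph is connected. Regard feasible sets as points of $\{\varepsilon_0,\varepsilon_1\}^E$. Every member of $\mathcal G$ contains a feasible set, and the members containing a given feasible set are pairwise joined. By the exchange axiom, any two feasible sets are linked by a sequence of feasible sets changing at most two elements at a time. Consecutive sets agree at some element of $T_0$, so they lie in a common member of $\mathcal G$.

Choose a spanning tree of this graph. It has at most five edges.

*Making the tree visible in $\sigma$.* By freeing at most five more elements, we can ensure that
$$f|(\sigma\cap G\cap G')\ne0\quad\text{for every tree edge }GG'.\tag{2}$$
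Start at some $G\in\mathcal G$ with $f|(\sigma\cap G)\ne0$, and work outwards along the tree. Suppose $f(p)\ne0$ for a point $p\in\sigma\cap G$, and let $G'=[e=v]$ be the next facet. If $p_e=v$, there is nothing to do.

Otherwise, temporarily change coordinates in $f|G\in\mathcal C$ so that $p$ becomes $(\varepsilon_0,\dots,\varepsilon_0)$ and $v$ becomes $\varepsilon_1$ at $e$. The support is a delta-matroid containing $\emptyset$ and a set that contains $e$. So it contains $\{e,w\}$ for some $w$, possibly $w=e$. Freeing $w$ gives (2) for this edge.

We continue to write $h=f|\sigma$ and $T$ for the enlarged slice and its set of elements. Now $|T|\le t+8$.

*Finding twins.* Change coordinates outside $T$ so that $\sigma$ fixes all those elements at $\varepsilon_0$. Take $k$ from Lemma 5.1 for $t+8$.

Colour each $S\subseteq E-T$ of size at most $k$ by the form on $T$ obtained by fixing $S$ at $\varepsilon_1$ and the rest of $E-T$ at $\varepsilon_0$. The number of colours is bounded. If $E$ is large enough, Ramsey's theorem gives a $k$-element set $U$ on whose subsets the colour depends only on size.

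Fix the elements outside $T\cup U$ at $\varepsilon_0$. The resulting form $f'$ is symmetric in $U$, with $h_0=h$.

For each $G\in\mathcal G$, the form $f'|G$ lies in $\mathcal C$, and $h|G\neq0$. By Lemma 5.1 it has a type $\chi_G$. For a tree edge $GG'$, the form $f'|(G\cap G')$ has both types $\chi_G$ and $\chi_{G'}$. By (2) and uniqueness of types, these are equal. Thus all $\chi_G$ equal one polynomial $\chi$.

Fix $e\in T_0$. The deletion and the contraction of $e$ from $f'$ each have type $\chi$ or are zero. Hence $f'$ has type $\chi$.

Choose distinct $u,w\in U$ and fix the rest of $U$ at $\varepsilon_0$. Then $u,w$ are $\chi$-twins. By Lemma 3.2, at least $q$ of the $q+1$ facets at $u$ keep $h$. At least one of these is, in the original coordinates, the deletion or the contraction of $u$. Therefore $h\in\mathcal C$. ∎

**Proof of Theorem C.** Let $\mathcal C$ be the class of Hermitian forms, and put $N(q)=n(N_1)$.

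Suppose $f$ is not Hermitian. Delete and contract elements for as long as the form remains non-Hermitian. The resulting form $f'$ is nonzero, so its support is still a delta-matroid. All its deletions and contractions are Hermitian.

By Proposition 4.1, a minimal non-Hermitian restriction of $f'$ has at most $N_1$ elements. Proposition 5.2 then shows that $f'$ has at most $N(q)$ elements. ∎

## 6. Proof of Theorem A

In each case it suffices to bound the size of an excluded minor $D$.

### Hermitian quaternary delta-matroids

Let $f$ be the form over GF(2) with support $D$. Principal minors of a Hermitian matrix over GF(4) lie in GF(2). So, by Lemma 2.1(a), $D$ is Hermitian quaternary if and only if $f$ is Hermitian. Nonzero deletions and contractions of $f$ correspond to minors of $D$. By Theorem C, an excluded minor has at most $N(2)$ elements.

### Vf-safe delta-matroids

The *3-minors* of [3] are the supports of slices over GF(2). Their three operations correspond to the values $\varepsilon_0$, $\varepsilon_1$ and $(1,1)$. In our language, the main theorem of [3] reads:

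**(BCN)** *A nonzero form over $\mathrm{GF}(2)$ is safe if and only if none of its slices is a coordinate change of $x_1x_2x_3+y_1y_2y_3$.*

The form of an excluded minor therefore has an unsafe slice on three elements. Its support is a delta-matroid, and all its deletions and contractions are safe. By Proposition 5.2 for safe forms, it has at most $n(3)$ elements.

### Ternary delta-matroids

A delta-matroid that is not even has two feasible sets differing in one element. It therefore has the minor $\{\emptyset,\{e\}\}$. Ternary and regular delta-matroids are even, so from now on we need only consider even $D$.

Define a form over GF(3) by
$$f^D=\sum_{S\text{ feasible}}(-1)^{\lfloor|S|/2\rfloor}\prod_{e\in S}y_e\prod_{e\notin S}x_e .$$
Since $D$ is even, twisting at $e$ interchanges $x_e$ and $y_e$ and changes the sign of one of them. Also, the nonzero deletions and contractions of $f^D$ are, up to sign, the forms of the corresponding minors.

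By Theorem C, the next lemma shows that an even excluded minor has at most $N(3)$ elements.

**Lemma 6.1.** *An even delta-matroid $D$ is ternary if and only if $f^D$ is Hermitian.*

*Proof.* Write $\mathrm{GF}(9)=\mathrm{GF}(3)(i)$ with $i^2=-1$. Both properties are invariant under twisting.

Suppose $D=D(B)$ with $B$ skew-symmetric over GF(3). Each nonzero principal minor of $B$ is the square of a Pfaffian, so it equals $1$. The matrix $iB$ is Hermitian, and $f_{iB}=f^D$.

Conversely, suppose $f^D$ is Hermitian. Twist so that $\emptyset$ is feasible. Then $f^D=f_A$ by Lemma 2.1(a). The coefficients of sets of sizes one and two show that $A$ has zero diagonal and that its nonzero entries have norm one. These entries thus lie in $\{\pm1,\pm i\}$.

Consider the graph of nonzero entries of $A$. Let $C$ be an induced cycle of length $r$, and let $\gamma$ be the product of the entries around it.

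* If $r$ is odd, then $0=\det A[C]=\gamma+\bar\gamma$. So $\gamma=\pm i$.
* If $r$ is even, then $\det A[C]=2(-1)^{r/2}-(\gamma+\bar\gamma)$. This must be $0$ or $(-1)^{r/2}$, which rules out $\gamma=\pm i$. So $\gamma=\pm1$.

Put $B=i^{-1}A$. The product of its entries around every induced cycle is $\pm1$. Call an edge *odd* if its entries in $B$ are $\pm i$. Every induced cycle has an even number of odd edges. Induced cycles span the cycle space, so the odd edges form a cut, say between $W$ and $E-W$.

Let $\Theta$ be diagonal, with entries $i$ on $W$ and $1$ elsewhere. Then $\Theta B\Theta^{-1}=\Theta B\Theta^*$ is skew-Hermitian with entries in GF(3). It is therefore skew-symmetric, and it represents $D$. ∎

### Regular delta-matroids

A delta-matroid is *binary* if it is a twist of $D(A)$ for a symmetric $A$ over GF(2). We use two known results.

**(G)** (Geelen [8, Theorem 4.13]; see also [12].) *An even delta-matroid is regular if and only if it is both binary and ternary.*

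**(BD)** (Bouchet and Duchamp [5].) *Every excluded minor for binary delta-matroids has at most four elements.*

By (G), an even excluded minor for the regular class is an excluded minor for the binary class or for the ternary class. So it has at most $\max\{4,N(3)\}$ elements. This completes the proof of Theorem A. ∎

**Proof of Corollary B.** We use the standard correspondence between graphs and even binary delta-matroids [4, 8, 14]. A graph is PU-orientable exactly when the delta-matroid of its adjacency matrix over GF(2) is regular. Pivot-minors of the graph correspond to minors of this delta-matroid, up to twisting. Theorem A(1) therefore bounds the number of vertices of a pivot-minor-minimal graph that is not PU-orientable. ∎
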